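\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}

\begin{document}

\begin{center}
{\bf\Large Zero-temperature resistance of integer and fractional charge solitons in dissipative quantum Hall arrays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study one charge soliton in a ring of $N$ barriers in the fractional quantum Hall regime. We treat the dissipative limit without a continuum, semiclassical or perturbative approximation. We prove that the soliton can be trapped at zero temperature only if the inverse participation ratio of its charge is at least the scaling dimension of the tunneling operator. A fractional charge soliton never meets this condition. For every barrier strength and capacitance, the resistance of the ring then lies between $NR_H$ and $NR_H+1.52\,h/e^2$, whereas the semiclassical value grows as $N^2$. Wide integer charge solitons also give $NR_H+O(1)$. Narrow ones can be trapped, and the ring then insulates.
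\end{abstract}

\section{Introduction}

A periodic set of barriers turns a fractional quantum Hall sample of filling factor $g=1/3,1/5,\dots$ into a one-dimensional array of islands. Ben-Jacob, Guinea, Hermon and Shnirman \cite{BGHS} predicted that such arrays carry charge solitons. In a strip modulated by gates (case I) the soliton has charge $e$. In two strips joined by tunnel barriers (case II) it has charge $ge$. In the dissipative limit they argued that solitons are always semiclassical, and found that one soliton gives the resistance
\begin{equation}\label{old}
R_{\rm eff}=\frac{2}{\pi^2}\,\frac{l}{\Lambda}\,N^2R_H ,\qquad R_H=\frac{h}{ge^2}.
\end{equation}
Here $N$ is the number of barriers, $l$ is the length of an island and $\Lambda\gg l$ is the width of the soliton. They left open both the discrete array and an exact treatment of the non-linearity.

Here we treat their dissipative action rigorously, for a ring that holds one soliton at zero temperature. The behavior is controlled by the dimension $\Delta$ of the tunneling operator, which is $g$ in case I and $1/g$ in case II. Let $W_j$ be the time-averaged fraction of the soliton's charge on island $j$. We show that either $W$ is uniform or $\sum_jW_j^2\ge\Delta$. When $W$ is uniform and $N\Delta\ge2$, the linear resistance obeys
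\begin{equation}\label{main}
NR_H\;\le\;R\;\le\;\frac{NR_H}{1-\kappa/(N\Delta)},\qquad \kappa=\frac{2\pi}{3\sqrt3}\approx1.21 .
\end{equation}
The left side is the resistance of the ring with no tunneling terms. All $N$ barriers together therefore add only a bounded amount to it, and Eq.~(\ref{old}) fails at zero temperature for long rings.

In case II we prove (\ref{main}) for every $N\ge2$, every barrier strength and every capacitance. In case I we prove it for $N\ge 2/g$ and $\Lambda>l/(g\sqrt{2\pi})$. At $g=1/3$ this means $N\ge6$ and $\Lambda\ge1.2\,l$, which includes the whole continuum regime. Some restriction is necessary in case I, since we also prove that $R=\infty$ there when the inductance and the barriers are large.

The case $N=1$ is the dissipative particle in a periodic potential \cite{Schmid,KF}. Several barriers have been studied by expansions and at solvable points \cite{KF,YK,islands}. The world line of a dissipative kink has recently been studied variationally and numerically \cite{BRF}. For our ring, power counting gives dimension $N\Delta$ for the leading pinning term at weak barriers, and $1/\Delta$ for a hop of the soliton at strong barriers. This agrees with our results but does not control intermediate barriers, where other multi-dimensional potentials have further fixed points \cite{YK}. The rigorous results known to us concern a single field \cite{KH,FZ,Garban}. The closest is Garban's proof that the periodic potential is invisible at sufficiently weak damping. It does not apply here: we have $N$ coupled fields, and the dimensionless damping of their common shift by one period is $N/\Delta$.

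Our trapping condition is an analogue of the Thouless effect \cite{Thouless,ACCN}, and its proof is an entropy--energy argument of the type introduced by Simon and Sokal \cite{SS}. We also use Ising variables embedded by reflections \cite{embed}, and the idea of revealing a Gaussian variable in small increments \cite{GSV}. The bound (\ref{main}) comes from comparing the action needed to move the soliton with the information that this move leaves in the current.

\section{The model}

Let $\psi_j$ be the argument of the tunneling cosine at barrier $j$. A change of $\psi_j$ by $2\pi$ transfers the charge $q=e$ in case I and $q=ge$ in case II. With $\hbar=1$, the dissipative action of \cite{BGHS} is
\[
S=\sum_j\Big\{\frac{k_BT}{4\pi\Delta}\sum_n|\omega_n||\psi_{j,n}|^2+\int dt\Big[\frac{q^2}{8\pi^2C_0}(\psi_{j+1}-\psi_j)^2-V_B\cos\psi_j\Big]\Big\},
\]
where $C_0$ is the capacitance of an island. As in that work, the barriers are identical and have no phase shifts. We keep the ohmic kernel down to zero frequency, which means neglecting the level spacing of the islands. A ring of $N\ge2$ barriers with one soliton is defined by
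\[
\psi_{j+N}=\psi_j+2\pi .
\]

We impose the high-frequency cutoff by dividing imaginary time into an even number $L$ of steps, whose length we take as the unit of time:
\begin{equation}\label{action}
S=\frac12\sum_{j=1}^N\sum_{t<t'}K_L(t-t')\,[\psi_j(t)-\psi_j(t')]^2+\sum_{t}\sum_{j=1}^N\Big[\frac E2(\psi_{j+1}-\psi_j)^2-V\cos\psi_j\Big].
\end{equation}
Here $E,V>0$, $E/V=\Lambda^2/l^2$, and $K_L(t)=\sum_{k\in\mathbb Z}K(t+kL)$ with
\[
K(t)=\frac{1}{2\pi^2\Delta\,t^2}+m\,\delta_{|t|,1}.
\]
The parameter $m\ge0$ allows for an inductance. Write $(\cdot,\cdot)$ for the Euclidean scalar product. The first term of (\ref{action}) is $\frac12(\psi,A\psi)$, where for $|\omega|\le\pi$
\[
A(\omega)=\frac{|\omega|-\omega^2/2\pi}{2\pi\Delta}+2m(1-\cos\omega).
\]
Configurations that differ by a common shift of $2\pi$ are identified, so $e^{-S}$ is normalizable.

We use the island charges, in units of $q$, and the collective coordinate:
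\[
w_j=\frac{\psi_{j+1}-\psi_j}{2\pi},\qquad \sum_{j=1}^Nw_j=1,\qquad \Phi=\frac1N\sum_{j=1}^N\psi_j .
\]
Each $\psi_j-\Phi$ is an affine function of $w$. The translation $(\T\psi)_j=\psi_{j+1}$ moves the soliton by one island. It permutes the $w_j$ cyclically and increases $\Phi$ by $\delta=2\pi/N$.

We need two bounds that are uniform in $L$. The first is Gaussian domination \cite{FILS}. If $K$ is a positive mixture of decaying exponentials plus a non-negative nearest-neighbor term, then $\av{e^{(h,A\psi)}}\le e^{(h,Ah)/2}$ for any confining weight that is the same at every time. Our kernel qualifies because $t^{-2}=\int_0^\infty\lambda e^{-\lambda t}d\lambda$. We add $\epsilon(\psi,\psi)$ to $S$, take $h$ independent of $j$ and let $\epsilon\to0$. This gives
\begin{equation}\label{GD}
\av{e^{(f,\Phi)}}\le e^{(f,A^{-1}f)/2N}\qquad\text{whenever }\sum_tf(t)=0 .
\end{equation}

The second bound is
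\begin{equation}\label{tails}
\av{e^{\lambda w_j(t)}}\le e^{C(|\lambda|+\lambda^2)} .
\end{equation}
Constants such as $C$ may depend on the parameters of the ring, but not on $L$. To prove (\ref{tails}), put $u_j=\psi_j-2\pi j/N$. Up to a constant, the quadratic part of $S$ is $\frac12(u,\mathcal Au)$ with $\mathcal A=A-E\nabla^2$. Write $\lambda(w_j(t)-1/N)=(f,u)$, and shift $u$ by $h=\mathcal A^{-1}f$. We obtain $\av{e^{(f,u)}}\le\exp[\frac12(f,h)+V\|h\|_1]$. The source $f$ contains only non-zero spatial wave numbers. On each of them $\mathcal A=A+c$ with $c>0$, and $(A+c)^{-1}$ has non-negative entries and row sums $1/c$. Hence $\|h\|_1\le C|\lambda|$, and (\ref{tails}) follows.

By (\ref{GD}) and (\ref{tails}), the joint law of $w(t)$ and $\Phi(t)-\Phi(0)$ converges, with all moments, along subsequences $L\to\infty$. We call any such limit a zero-temperature state. In it, $w$ and the increments of $\Phi$ are stationary. Our results hold for every such state.

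By (\ref{GD}), the spectral measure of the increments is at most its value at $V=0$. We can therefore write
\begin{equation}\label{sigma}
\av{[\Phi(t)-\Phi(0)]^2}=\int_{-\pi}^{\pi}\frac{d\omega}{\pi}\,(1-\cos\omega t)\,\frac{\sigma(\omega)}{NA(\omega)},\qquad 0\le\sigma\le1 .
\end{equation}
The charge carried around the ring is $Q=q\Phi/2\pi$. At low frequency the Kubo conductance $|\omega|\av{|Q_\omega|^2}$ equals $\sigma(\omega)/NR_H$ in both cases. We define the dc resistance by
\[
\frac{NR_H}{R}=\lim_{\tau\to\infty}\bar\sigma(\tau),\qquad \bar\sigma(\tau)=\frac1{\ln\tau}\int_{1/\tau}^1\sigma(\omega)\,\frac{d\omega}{\omega}.
\]
This is the ordinary limit $\omega\to0$ whenever the latter exists. Our bounds hold for every limit point of $\bar\sigma$, so we need not assume convergence. The lower bound in (\ref{main}) is the statement $\sigma\le1$.

\section{Description in terms of the islands' charges}

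In a zero-temperature state, the ergodic theorem defines the profile of the soliton and its inverse participation ratio:
\[
W_j=\lim_{n\to\infty}\frac1n\sum_{t=1}^nw_j(t),\qquad \chi=\sum_{j=1}^NW_j^2 .
\]
The limit exists almost surely and in mean square, and averages over the past have the same limit. The profile may be random, since a trapped soliton can sit at any island. We derive three properties of it.

{\bf The profile is non-negative.} The instantaneous charges can have either sign because of soliton--antisoliton pairs. Nevertheless, almost surely
\begin{equation}\label{pos}
W_j\ge0\ \text{ for all }j,\qquad\text{and hence}\qquad \chi\le\max_jW_j\le1 .
\end{equation}

We use the random-cluster representation \cite{Grimmett}. Consider an Ising ferromagnet with couplings $J_b$, and treat a positive field as a set of bonds to an extra spin fixed at $+1$. The spins can be generated by first drawing a random set of open bonds. Every cluster that contains no fixed spin then gets an independent fair sign. Given the states of any other bonds, the bond $b$ is open with probability at least $\tanh J_b$.

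It suffices to treat $W_0$. We work at finite $L$. Put $k=\lfloor N/2\rfloor$ and $d_i=\psi_i-\psi_{1-i}$ for $1\le i\le k$, so that $d_1=2\pi w_0$. At all times, condition on the $|d_i|$, on the sums $\psi_i+\psi_{1-i}$, and on $\psi_{k+1}$ if $N$ is odd. Only the signs of the $d_i(t)$ remain random.

Reversing one sign exchanges two of the variables $\psi_j(t)$, so it leaves the sum of cosines unchanged. The quadratic terms couple the signs ferromagnetically, with strengths $\frac12K_L(t-t')|d_i(t)d_i(t')|$ and $\frac12E|d_i(t)d_{i+1}(t)|$. The links that close the ring contribute $\frac E2(2\pi-d_k)^2$ for even $N$. For odd $N$ they contribute $\frac E4(2\pi-d_k)^2$ and a term independent of the signs. The soliton thus acts as a positive field on the sign of $d_k$.

Each time slice has $k$ bonds, which join its spins in a chain to the fixed spin. Let $p(t)$ be the product of $\tanh J_b$ over these bonds. Write $t\sim t'$ if the signs of $d_1(t)$ and $d_1(t')$ lie in one cluster and this cluster does not contain the fixed spin.

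Explore the cluster of the sign of $d_1(t)$ bond by bond. On first reaching a slice $t'$, including the initial slice, examine its $k$ bonds and stop if all are open. Given the earlier steps, this happens with probability at least $p(t')$. We stop at most once, so the expected sum of $p(t')$ over the visited slices is at most one. If the cluster does not contain the fixed spin, we visit every slice that it meets. Therefore the conditional probabilities satisfy
\begin{equation}\label{explore}
\sum_{t'}p(t')\,P(t\sim t')\le1 .
\end{equation}

Let $b(t)=w_0(t)$ if $t\sim t$, and $b(t)=0$ otherwise. Then $w_0(t)\ge b(t)$, and $\av{b(t)b(t')}=\av{|w_0(t)w_0(t')|\,1_{t\sim t'}}$. Fix $\eta>0$. We apply (\ref{explore}) to the terms with $p(t')\ge\eta|w_0(t')|$ and the Schwarz inequality to the others:
\[
\Big\langle\Big(\frac1n\sum_{t=1}^nb(t)\Big)^2\Big\rangle\le\frac{\av{|w_0|}}{\eta n}+\av{w_0^2}^{1/2}\,\av{w_0^2\,1_{p<\eta|w_0|}}^{1/2}.
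\]
Given all other variables, a single $\psi_j(t)$ has a density proportional to
\begin{equation}\label{cond}
\exp[-\tfrac a2(\psi-\psi^*)^2+V\cos\psi],\qquad 2E\le a\le2E+\sum_{t\ne0}K(t),
\end{equation}
for some $\psi^*$. So each $d_i$ has a density that is bounded uniformly in $L$. Together with (\ref{tails}), this shows that $\av{w_0^2\,1_{p<\eta|w_0|}}\to0$ as $\eta\to0$, uniformly in $L$. The negative part of $n^{-1}\sum_tw_0(t)$ thus tends to zero in mean square, uniformly in $L\ge n$. This proves (\ref{pos}).

{\bf The profile has a bounded slope.} Let $1_n$ be the indicator of $1\le t\le n$, and consider
\[
G=\sum_{t=1}^n\frac{\partial S}{\partial\psi_j(t)}=(1_n,A\psi_j)-2\pi E\sum_{t=1}^n(w_j-w_{j-1})+V\sum_{t=1}^n\sin\psi_j .
\]
We have $\|A1_n\|_1=2(1_n,A1_n)=O(\ln n)$. Integration by parts gives $\av{G^2}\le(1_n,A1_n)+n(2E+V)=O(n)$. By (\ref{GD}) and (\ref{tails}), the root mean square of $(1_n,A\psi_j)$ is $O(\ln n)$. Dividing by $n$, and letting $L$ and then $n$ tend to infinity, we obtain
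\[
|W_j-W_{j-1}|\le s,\qquad s=\frac{V}{2\pi E}=\frac{l^2}{2\pi\Lambda^2}.
\]
The distances from the maximum of $W$ to the $r$ nearest islands, counting the maximum itself, add up to at most $r^2/4$. With (\ref{pos}) this gives $1\ge r\max_jW_j-sr^2/4$. Hence
\begin{equation}\label{wide}
\chi\le\frac1r+\frac{rs}{4}\qquad\text{for every integer }1\le r\le N .
\end{equation}

{\bf The profile determines the cost of a hop.} Let $\T_{xy}$ apply $\T$ at the times $x\le t<y$ only. This map preserves the integration measure and the second sum in (\ref{action}). For any two time slices $\psi,\psi'$, a shift of the index $j$ gives
\[
|\T\psi-\psi'|^2+|\T^{-1}\psi-\psi'|^2-2|\psi-\psi'|^2=2\sum_j(\psi_{j+1}-\psi_j)(\psi'_{j+1}-\psi'_j).
\]
The mean cost of the two directions therefore depends on the charges alone:
\begin{equation}\label{cost}
\Gamma_{xy}\equiv\frac{S(\T_{xy}\psi)+S(\T_{xy}^{-1}\psi)}2-S(\psi)=2\pi^2\!\!\sum_{t\in[x,y),\ t'\notin[x,y)}\!\!K_L(t-t')\,w(t)\cdot w(t').
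\end{equation}
By (\ref{tails}), the terms with $|t-t'|>r$ have mean absolute sum $O((y-x)/r)$, uniformly in $L$. So $\Gamma_{xy}$ passes to the zero-temperature state, both in joint law with $w$ and in expectation, with $K$ in place of $K_L$.

For the interval $1\le t\le n$, the inverse-square terms with $t'\le0$ add up to
\[
\frac1\Delta\int_0^\infty\frac{d\lambda}{\lambda}\Big[\lambda\sum_{t=1}^ne^{-\lambda t}w(t)\Big]\cdot\Big[\lambda\sum_{t'\le0}e^{\lambda t'}w(t')\Big].
\]
Both brackets tend to $W$ in mean square when $\lambda\to0$ and $\lambda n\to\infty$. For any fixed $c>1$, the regions $\lambda>1/c$ and $\lambda<c/n$ contribute $O(1)$. The terms with $t'>n$ behave in the same way, and those containing $m$ are $O(1)$. We conclude that
\begin{equation}\label{log}
\Big\langle\Big|\frac{\Gamma_{xy}}{\ln(y-x)}-\frac{2\chi}{\Delta}\Big|\Big\rangle\to0\qquad\text{as }y-x\to\infty .
\end{equation}

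\section{Charge solitons}

{\bf The trapping condition.} We first show that, almost surely,
\begin{equation}\label{crit}
\text{either}\quad W_j=1/N\ \text{ for all }j,\qquad\text{or}\quad\chi\ge\Delta .
\end{equation}
If the profile is not uniform, the time of a hop can be read off from the configuration. Hops at different times then give different configurations, and their total probability cannot exceed one.

Suppose that (\ref{crit}) fails. Then there are a vector $W^*$ and a number $\eta>0$ such that $|W-W^*|<\eta$ with positive probability and $|\T W^*-W^*|>4\eta$. Taking $\eta$ small, we can also find $\alpha<1$ with $(|W^*|+\eta)^2<\alpha\Delta$.

For integers $n\le\tau$, call a time $x$ regular if the averages of $w$ over $[x-r,x)$ and over $[x,x+r)$ lie at distance less than $2\eta$ from $W^*$ for all $n\le r\le\tau$. For $0\le x<\tau$ and $2\tau\le y<3\tau$, let $\Omega_{xy}$ be the event that $x$ and $y$ are regular and $\Gamma_{xy}<2\alpha\ln\tau$.

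By the ergodic theorem and (\ref{log}), we can fix $n$ and $p_0>0$ such that $P(\Omega_{xy})>p_0$ for all these pairs and all large $\tau$. The events are defined by finitely many strict inequalities. For given $\tau$, the same bound therefore holds at large finite $L$ in the chosen subsequence. There a change of variables and the convexity of the exponential give
\begin{equation}\label{images}
P(\T_{xy}\Omega_{xy})+P(\T_{xy}^{-1}\Omega_{xy})\ge2\av{1_{\Omega_{xy}}e^{-\Gamma_{xy}}}\ge2p_0\,\tau^{-2\alpha}.
\end{equation}

Suppose a configuration lies in both $\T_{xy}\Omega_{xy}$ and $\T_{x'y'}\Omega_{x'y'}$, with $x'-x\ge n$. Its average charge on $[x,x')$ is within $2\eta$ of $\T W^*$ by the first condition, and within $2\eta$ of $W^*$ by the second. This is impossible. The same reasoning applies to $y,y'$ and to $\T^{-1}$. So, for each direction, a configuration belongs to at most $n^2$ of the sets. Summing (\ref{images}) over the $\tau^2$ pairs gives $n^2\ge p_0\tau^{2-2\alpha}$. This is false for large $\tau$, which proves (\ref{crit}).

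{\bf The resistance.} Next we prove, for all values of the parameters, that
\begin{equation}\label{general}
\liminf_{\tau\to\infty}\bar\sigma(\tau)\ \ge\ \frac{1}{N\av\chi}-\frac{\kappa}{N\Delta}.
\end{equation}
A hop produces a step of height $\delta$ in $\Phi$. The smaller the fluctuations of $\Phi$, the more accurately this step reveals the time of the hop. But the information revealed cannot exceed the cost (\ref{cost}), so the fluctuations must be large.

We write $D$ for relative entropy and $\I$ for mutual information. We use the chain rule, data processing, the lower semicontinuity of $D$, and two further standard facts \cite{PW}. First, $\I(X;Y)$ is at most the average over $X$ of $D(P_{Y|X}\|P_0)$, for any fixed law $P_0$. Second, if $Z$ is Gaussian and has correlation coefficient $\rho$ with a variable $M$, then $\I(Z;M)\ge-\frac12\ln(1-\rho^2)\ge\rho^2/2$.

At finite $L$, the relative entropy of the law of $\T_{xy}^{\pm1}\psi$ with respect to that of $\psi$ is $\av{S(\T_{xy}^{\pm1}\psi)-S(\psi)}$. The symmetry $\psi_j\to-\psi_{-j}$ exchanges $\T$ and $\T^{-1}$, so both entropies equal $\av{\Gamma_{xy}}$. Now keep only the increments of $\Phi$ and let $L\to\infty$. Adding $\pm\delta$ to $\Phi$ on $[x,y)$ then produces a law with relative entropy at most $\av{\Gamma_{xy}}$.

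Let $X_1,X_2$ be Gaussian with means $-\tau\ln\tau$ and $\tau\ln\tau$ and variance $\tau^2$. They are independent of each other and of $\Phi$. Let $Y$ denote the increments of
\[
Y(t)=\Phi(t)+\delta\,(1_{t>X_1}-1_{t>X_2}).
\]
The independence of $X_1$ and $X_2$, the first fact and (\ref{log}) give
\begin{equation}\label{upper}
\I(X_1;Y)+\I(X_2;Y)\le\I(X_1,X_2;Y)\le\Big(\frac{2\av\chi}\Delta+o(1)\Big)\ln\tau .
\end{equation}

To bound $\I(X_1;Y)$ from below, fix a small $\epsilon>0$ and put $\tau_k=\tau e^{-k\epsilon}$. We use those $k\ge0$ for which $\tau_k\ge\ln\tau$. There are $(1+o(1))\epsilon^{-1}\ln\tau$ of them. Write $X_1$ as the sum of its mean, independent centered Gaussians $Z_k$ of variance $\tau_k^2-\tau_{k+1}^2$, and an independent Gaussian remainder. Then
\begin{equation}\label{chain}
\I(X_1;Y)\ge\sum_k\I(Z_k;Y\,|\,Z_0,\dots,Z_{k-1}).
\end{equation}
Given $Z_0,\dots,Z_{k-1}$, we have $X_1=x_k+\tau_k\xi$ with $x_k$ known and $\xi$ standard normal. The squared correlation of $Z_k$ with $\xi$ is $1-e^{-2\epsilon}$.

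Take a non-zero smooth real function $F$ of compact support, and form
\[
M_k=\sum_tF\Big(\frac{t-x_k}{\tau_k}\Big)[Y(t+1)-Y(t)] .
\]
With probability tending to one, uniformly in $k$, we have $x_k<0$. The step at $X_2$ then falls outside the support with probability tending to one. So, up to $o(1)$ in mean square, $M_k$ is $\delta F(\xi)$ plus an independent noise coming from $\Phi$. By (\ref{sigma}) and Poisson summation, the variance of this noise is
\[
\nu_k=\frac{2\pi\Delta}{N}\int_{|p|\le\pi\tau_k}\frac{dp}{2\pi}\,|p|\,|\hat F(p)|^2\,\sigma(p/\tau_k)+o(1),
\]
uniformly in $k$ and $x_k$. Define
\[
c_F=\av{\xi F(\xi)},\qquad v_F={\rm Var}\,F(\xi),\qquad h_F=\int\frac{dp}{2\pi}|p||\hat F(p)|^2 .
\]
Since $M_k$ depends on $Z_k$ only through $\xi$, the second fact bounds the $k$th term of (\ref{chain}) from below by
\begin{equation}\label{term}
\frac{1-e^{-2\epsilon}}2\;\frac{\delta^2c_F^2}{\delta^2v_F+\nu_k}-o(1).
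\end{equation}

Substitute $p=\omega\tau_k$ in $\nu_k$. The sum over $k$ becomes a Riemann sum, of mesh $\epsilon$ in $\ln p$, for $p^2|\hat F(p)|^2$. This is an integrable function of $\ln p$ with bounded variation. Because $0\le\sigma\le1$, the ends of the range of $k$ are negligible. The average of $\nu_k$ over $k$ is therefore $(2\pi\Delta/N)h_F\bar\sigma(\tau)+O(\epsilon)+o(1)$.

The expression (\ref{term}) is convex in $\nu_k$, so we may replace $\nu_k$ by this average in the sum. The same bound holds for $X_2$. We compare with (\ref{upper}), let $\tau\to\infty$ and then $\epsilon\to0$, and find
\begin{equation}\label{var}
\frac{\av\chi}{\Delta}\ \ge\ \frac{c_F^2}{v_F+(N\Delta h_F/2\pi)\liminf\bar\sigma}.
\end{equation}

The three functionals are continuous in the Sobolev space $H^1(\mathbb R)$, where smooth functions of compact support are dense. We may thus choose
\[
F(x)=\frac1\pi\int_0^\infty e^{-p^2/2}\sin px\,dp .
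\]
For this function $|\hat F(p)|=e^{-p^2/2}$, $c_F=h_F=1/2\pi$, and
\[
v_F=\frac1{\pi^2}\int_0^\infty\!\!\int_0^\infty e^{-p^2-p'^2}\sinh(pp')\,dp\,dp'=\frac1{6\sqrt3\,\pi}=\frac{\kappa}{4\pi^2}.
\]
Eq.~(\ref{var}) becomes $\av\chi/\Delta\ge(\kappa+N\Delta\liminf\bar\sigma)^{-1}$, which is (\ref{general}). For a uniform profile $\chi=1/N$, and (\ref{general}) is the upper bound in (\ref{main}).

{\bf Fractional charge solitons.} In case II we have $\Delta=1/g>1$, while $\chi\le1$ by (\ref{pos}). So (\ref{crit}) forces a uniform profile for all $E$, $V$, $m$ and $N\ge2$. Since $R_H/\Delta=h/e^2$ and $g/N\le1/6$, Eq.~(\ref{main}) gives
\begin{equation}\label{caseII}
0\ \le\ R-NR_H\ \le\ \frac{\kappa}{1-\kappa g/N}\,\frac h{e^2}\ <\ 1.52\,\frac h{e^2}.
\end{equation}

{\bf Integer charge solitons.} In case I we have $\Delta=g$. For $N\ge2/g$ we take $r=2/g$ in (\ref{wide}), which gives $\chi\le g/2+s/2g$. This is less than $g$ when $s<g^2$, that is, when $\Lambda>l/(g\sqrt{2\pi})$. The profile is then uniform, and (\ref{main}) holds for every $m$.

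It remains to show that a narrow integer soliton can be trapped. We prove that, in case I, for every $N\ge2$ and $E>0$,
\begin{equation}\label{trapped}
R=\infty\quad\text{if $m$ is large enough and $V\ge V_0(m,E,g)$.}
\end{equation}

Since $g\le1/3$, we can fix $0<\eta<\pi$ with $(1-\eta/\pi)^2>2g$. Call a time $t$ good if $\psi_0(t)$ is within $\eta$ of $2\pi\mathbb Z$. By (\ref{cond}), its conditional probability of being good, given all other variables, is at least some $\theta(V)$ that tends to one as $V\to\infty$. This is uniform in $\psi^*$ by periodicity. The good times therefore dominate an independent set of density $\theta$.

Consider percolation on $\mathbb Z$ with site density $\theta$ and bond probabilities
\[
p_t=\tanh[(\pi-\eta)^2K(t)],\qquad \lim_{t\to\infty}t^2p_t=\frac{(1-\eta/\pi)^2}{2g}>1 .
\]
Newman and Schulman \cite{NS} showed that a site-bond model with $\lim t^2p_t>1$ has an infinite cluster when $p_1$ and $\theta$ are close enough to one. We arrange this by choosing first $m$ and then $V$ large. The model is stationary, and any bond can be added with positive conditional probability, so the infinite cluster is unique \cite{GKN}.

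At finite $L$, fix the common shift by $\psi_0(0)\in[-\pi,\pi)$. Let $\lambda$ be a large odd multiple of $\pi$, and write $\psi_j=\lambda+a_j+b_j$ with $a$ even and $b$ odd in $j$. The quadratic part of $S$ does not mix $a$ and $b$, and it is ferromagnetic in $a$. The sum $\cos\psi_j+\cos\psi_{-j}=-2\cos a_j\cos b_j$ is even in $a_j$.

Given $b$ and $|a|$, the signs of the $a_j(t)$ with $0\le j\le N/2$ thus form an Ising ferromagnet in zero field, with the sign of $a_0(0)$ fixed. On the row $j=0$ the couplings are $K_L(t-t')|a_0(t)a_0(t')|$. At good times $|a_0|\ge\pi-\eta$. On any finite segment, for large $L$, the open bonds therefore dominate the percolation model above.

If $\psi_0(t)>2\lambda$, then $a_0(0)$ and $a_0(t)$ have opposite signs, so they lie in different clusters. Both also have modulus at least $\lambda-\pi$. Given $\epsilon>0$, choose $r$ such that the infinite cluster meets $[1,r]$ with probability at least $1-\epsilon$. By uniqueness, with probability at least $1-2\epsilon$ a finite open path joins good times in $[1,r]$ and $[t+1,t+r]$. The bonds from $0$ and from $t$ to the good times in their respective intervals have couplings at least $J_\lambda=K(r)(\lambda-\pi)(\pi-\eta)$. Hence, for every $t$,
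\[
\limsup_{L\to\infty}P(\psi_0(t)>2\lambda)\le2\epsilon+2r(1-\tanh J_\lambda).
\]

The last term vanishes as $\lambda\to\infty$, and the lower tail is the same by symmetry. With (\ref{tails}), it follows that $\Phi(t)-\Phi(0)$ is bounded in probability, uniformly in $t$. By (\ref{GD}) its fourth moment is $O(\ln^2t)$. Its second moment is therefore $o(\ln t)$. Finally, the average of $1-\cos\omega t$ over $1\le t\le\tau$ is bounded below by a positive constant for $1/\tau\le\omega\le1$. Averaging (\ref{sigma}) over these times gives $\bar\sigma(\tau)\to0$, which proves (\ref{trapped}).

\section{Conclusions}

We have studied the quantum motion of a charge soliton in a discrete dissipative array. A fractional charge soliton spreads over the whole ring, however strong the barriers are. The resistance per barrier then tends to $R_H$ as $N\to\infty$, and the total excess obeys the bound (\ref{caseII}), which contains no parameter of the barriers or of the cutoff. An integer charge soliton behaves in the same way when it is wide. It can be trapped, but only if its participation number $1/\chi$ is at most $1/g$. Dissipation thus separates the two kinds of soliton, which the semiclassical theory treats alike.

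These results concern a ring of fixed size with identical barriers, in the limit of zero temperature and then zero frequency. We have not estimated the crossover scale. We expect it to fall quickly with $N$, so that Eq.~(\ref{old}) may still describe long arrays at higher temperatures. Power counting suggests that $R=NR_H$ exactly whenever (\ref{main}) applies, but we have proved this only up to the bounded term. The inertial regime and random phase shifts are not treated here.

\end{document}
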